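\documentclass[11pt]{amsart}

\usepackage[a4paper, margin=100pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\sldr}{\mathrm{SL}(d,\mathbb{R})}
\newcommand{\gldr}{\mathrm{GL}(d,\mathbb{R})}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\qc}{\mathcal{QC}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
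\newtheorem{question}[theorem]{Question}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stable quasi-conformality: a short proof]{Cocycles with quasi-conformality:\\ a short proof of stability and abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nassiri, Rajabzadeh and Reshadat proved that every continuous $\sldr$ cocycle over a full shift without dominated splitting is a uniform limit of cocycles that have a fiberwise bounded orbit $\cC^\alpha$-stably. We give a short, self-contained proof. The perturbation theory of Bonatti, D\'iaz and Pujals is replaced by an elementary argument about one open semigroup of matrices. The proof works over every infinite irreducible subshift of finite type, and it also determines which $\gldr$ cocycles can be approximated in this way.
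\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A linear cocycle with a dominated splitting stretches some directions exponentially more than others, along every orbit. When there is no such splitting, one may hope to find the opposite extreme, an orbit along which all directions remain comparable, and to make this behavior survive perturbations.

Throughout the paper $d\geq2$, and $\sigma:X\to X$ is an infinite irreducible subshift of finite type, for example the full shift on two or more symbols. The group $G$ is either $\sldr$ or $\gldr$. A \emph{$G$ cocycle} is a continuous map $A:X\to G$. Its iterates are
\[
A_0=\id,\qquad A_n(x)=A(\sigma^{n-1}x)\cdots A(x),\qquad A_{-n}(x)=A_n(\sigma^{-n}x)^{-1}\qquad(n\geq1).
\]
We write $A\in\cB$ if $A$ has a \emph{fiberwise bounded orbit}, and $A\in\qc$ if it has a \emph{quasi-conformal orbit}. These mean that, for some $x\in X$,
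\[
\sup_{n\in\Z}\|A_n(x)^{\pm1}\|<\infty,\qquad\text{respectively}\qquad\sup_{n\in\Z}\|A_n(x)\|\,\|A_n(x)^{-1}\|<\infty .
\]
The set $\cD$ of cocycles with a dominated splitting is disjoint from both classes.

By a theorem of Bonatti, D\'iaz and Pujals \cite[Proposition 2.1]{BDP}, a cocycle outside $\cD$ can be perturbed so that the product along some periodic orbit is a homothety. Thus $\qc$ is $\cC^0$-dense in $\cD^c$. For $d>2$, however, a further perturbation destroys the quasi-conformality of that orbit, and Bochi \cite{Bochi} showed that $\qc$ is even meager in the $\cC^0$ topology. Nassiri, Rajabzadeh and Reshadat discovered that the H\"older topologies behave differently. The next statement collects their four main theorems \cite[Theorems A--D]{NRR}, which they formulate over full shifts.

\begin{theoremain}\label{thm:A}
For every $\alpha>0$, the following hold.
\begin{itemize}
\item[(i)] Among $\gldr$ cocycles, $\cB$ has non-empty $\cC^\alpha$-interior.
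\item[(ii)] Among $\gldr$ cocycles, the $\cC^\alpha$-interior of $\qc$ is $\cC^0$-dense in $\cD^c$.
\item[(iii)] Among $\sldr$ cocycles, the $\cC^\alpha$-interior of $\cB$ is $\cC^0$-dense in $\cD^c$.
\item[(iv)] The approximating cocycles in {\rm(iii)} can be taken locally constant.
\end{itemize}
\end{theoremain}

In $\gldr$, the determinant is a second obstruction to boundedness. Let $\cV^+$ be the set of cocycles with $\inf_x|\det A_n(x)|>1$ for some $n\geq1$, and $\cV^-$ the set of those with $\sup_x|\det A_n(x)|<1$ for some $n\geq1$.

\begin{question}[{\cite[Question 8.3]{NRR}}]\label{ques}
Among $\gldr$ cocycles, is every cocycle outside $\cD\cup\cV^+\cup\cV^-$ a $\cC^0$-limit of points of the $\cC^\alpha$-interior of $\cB$?
\end{question}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:A}. We deduce it from the following statement, which also answers Question \ref{ques} over our base systems.

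\begin{theoremain}\label{thm:B}
Let $A$ be a $G$ cocycle outside $\cD\cup\cV^+\cup\cV^-$, and let $\epsilon>0$. There is a locally constant $G$ cocycle $\tilde A$ with $\|\tilde A-A\|_{\cC^0}<\epsilon$ which, for every $\alpha>0$, lies in the $\cC^\alpha$-interior of $\cB$ in the space of $G$ cocycles.
\end{theoremain}

\subsection{Ideas of the proof and organization}

The only earlier proof of Theorem \ref{thm:A} known to us is the original one. Its deepest ingredient is the theorem of \cite{BDP}, which it quotes. It iterates that theorem, with the help of extension lemmas, to get many periodic orbits with identity return. It then perturbs the transitions between these orbits so that they satisfy the covering condition of Fakhari, Nassiri and Rajabzadeh \cite{FNR}. The proof below uses none of these results.

We regard $X$ as the space of paths in a finite graph (Section \ref{sec:pre}). Along each loop at a fixed vertex we perturb the matrices of $A$ independently, without asking that the perturbations come from a cocycle. The resulting products form an open semigroup $S\subset G$. There are three steps.
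\begin{itemize}
\item[1)] $S$ contains the identity (Section \ref{sec:semigroup}). It is transitive on projective space, since a proper orbit would give a trapping region and hence a dominated splitting. Gaussian elimination then gives enough monomial matrices in $S$ to average a diagonal element to $\id$. No splitting of a prescribed index and no induction on the dimension is needed.
\item[2)] One loop with product $\id$ is enough to make a locally constant perturbation of $A$ take any finitely many prescribed values of positive determinant along suitable loops (Section \ref{sec:dichotomy}).
\item[3)] If these values are well chosen, then for every $\cC^\alpha$-close cocycle a bounded orbit can be built greedily, one loop at a time (Section \ref{sec:stability}).
\end{itemize}

\subsection{Relation to earlier work}

Step 3 is the covering mechanism of \cite{FNR} and \cite[\S5]{NRR}, in the simplest case. The idea in Step 2 of spreading a matrix along a long stay near an identity orbit comes from \cite[\S7.1]{NRR}; marker words are a standard device of symbolic dynamics \cite{LM}.

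The two lemmas behind Step 1 are classical in substance, and we prove both in full. Lemma \ref{lem:trap} is part of Selgrade's theorem \cite{Selgrade}, and our proof follows Salamon and Zehnder \cite{SZ}. For $G=\sldr$, Lemma \ref{lem:semigroup} is a special case of results of San Martin \cite{SM} and San Martin and Tonelli \cite{ST}. The permutation group in our proof is their group $W(S)$, and averaging eigenvalues over permutations is also used in \cite{BDP}. Semigroups of perturbations were applied to chain recurrence on flag bundles by Braga Barros and San Martin \cite{BS}.

What we add is the use of these two facts in place of \cite{BDP}, a matrix proof of the second that gives the identity rather than a homothety in $\gldr$, and the reduction to a single identity loop.

\section{Preliminaries}\label{sec:pre}

\subsection{Symbolic dynamics}\label{subsec:graph}

The metric on $X$ is $\dist(x,y)=2^{-\min\{|n|\,:\,x_n\neq y_n\}}$. For large $k$, consider the graph whose vertices are the words of length $2k$ occurring in $X$, and in which each word of length $2k+1$ occurring in $X$ is an edge from its prefix to its suffix. The map $x\mapsto(x_{n-k}\cdots x_{n+k})_{n\in\Z}$ is a bi-Lipschitz conjugacy from $X$ to the space of bi-infinite paths in this graph. Such a conjugacy does not affect our statements.

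We therefore assume that $X$ is the space of bi-infinite paths in a finite strongly connected directed graph, so that each coordinate $x_n$ is an edge. Given $A$ and $\epsilon$, by taking $k$ large we may also assume that
\begin{equation}\label{eq:osc}
\|A(x)-A(y)\|<\epsilon/2\qquad\text{whenever }x_0=y_0 .
\end{equation}

Fix a vertex $o$. A \emph{loop} is a non-empty finite path $\uw$ from $o$ to $o$, and $|\uw|$ is its number of edges. Loops can be concatenated freely. In a bi-infinite concatenation, a semicolon precedes the coordinate $0$.

\subsection{H\"older regularity}

Matrices carry the Euclidean operator norm, and
\[
\|A\|_{\cC^\alpha}=\sup_x\|A(x)\|+\sup_{x\neq y}\frac{\|A(x)-A(y)\|}{\dist(x,y)^\alpha}.
\]
Locally constant maps have finite norm for every $\alpha>0$. The norm is submultiplicative and $\sigma$ is Lipschitz, so for each $n\geq1$ the map $A\mapsto A_n$ is continuous in the $\cC^\alpha$ topology.

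\subsection{Dominated splitting}

A \emph{dominated splitting} for $A$ is a continuous invariant splitting $\R^d=E^+(x)\oplus E^-(x)$ into non-zero subspaces such that, for some $n\geq1$,
\[
|A_n(x)v|\leq\tfrac12|A_n(x)u|\qquad\text{for all }x\in X\text{ and all unit }u\in E^+(x),\ v\in E^-(x).
\]

Let $\bP$ be the projective space of $\R^d$, and $[u]\in\bP$ the direction of a vector $u\neq0$. The distance between two directions is the sine of their angle, so that
\begin{equation}\label{eq:angle}
\dist([u+v],[u])\leq|v|/|u| .
\end{equation}
We give $Y=X\times\bP$ the maximum metric. The cocycle $A$ induces the homeomorphism $F(x,\xi)=(\sigma x,A(x)\xi)$ of $Y$.

\section{A criterion for stably bounded orbits}\label{sec:stability}

\begin{definition}
Loops $\uw_1,\dots,\uw_r$ \emph{carry} matrices $g_1,\dots,g_r$ for a cocycle $A$ if $A_{|\uw_i|}(x)=g_i$ for every bi-infinite concatenation $x=(\dots\uw_{j_{-1}};\uw_{j_0}\uw_{j_1}\dots)$ with $j_0=i$.
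\end{definition}

Let $G^+$ be the connected group $\{g\in G:\det g>0\}$. The set
\[
K=\{g\in G:\|g-\id\|\leq1/2\}
\]
is a compact subset of $G^+$, and $\|g^{\pm1}\|\leq2$ on $K$. By compactness, we can fix $g_1,\dots,g_r\in G^+$ such that
\begin{equation}\label{eq:cover}
\text{for each }g\in K\text{ there is }i\text{ with }\|g_ig-\id\|<1/4 .
\end{equation}

\begin{proposition}\label{prop:stable}
Let $A$ be a locally constant $G$ cocycle for which some loops $\uw_1,\dots,\uw_r$ carry these matrices $g_1,\dots,g_r$. Then $A$ lies in the $\cC^\alpha$-interior of $\cB$ for every $\alpha>0$.
\end{proposition}

\begin{proof}
Choose $\eta>0$ with $2\eta+8\eta\,(2^\alpha-1)^{-1}\max_i\|g_i\|\leq1/4$. Every $G$ cocycle $B$ in some $\cC^\alpha$-neighborhood of $A$ satisfies
\begin{equation}\label{eq:close}
\|B_{|\uw_i|}-A_{|\uw_i|}\|_{\cC^\alpha}<\eta\qquad(1\leq i\leq r).
\end{equation}
Fix such a $B$. We choose indices $i_1,i_2,\dots$ inductively. Put $t_n=|\uw_{i_1}|+\dots+|\uw_{i_n}|$, and let $Z_n\subset Z_{n-1}$ be the set of all points
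\[
(\dots\uw_1\uw_1;\uw_{i_1}\cdots\uw_{i_n}\uw_{j_1}\uw_{j_2}\dots),\qquad j_1,j_2,\ldots\in\{1,\dots,r\}.
\]
We will arrange that
\begin{equation}\label{eq:ind}
B_{t_n}(y)\in K\qquad\text{for all }y\in Z_n .
\end{equation}
This is trivial for $n=0$. Assume it for $0,\dots,n$, and write $C_j(y)=B_{|\uw_{i_j}|}(\sigma^{t_{j-1}}y)$.

Let $x,y\in Z_n$ and $1\leq j\leq n$. The points $\sigma^{t_{j-1}}x$ and $\sigma^{t_{j-1}}y$ are at distance at most $2^{-(n-j+1)}$, and $A_{|\uw_{i_j}|}$ equals $g_{i_j}$ at both. So \eqref{eq:close} gives $\|C_j(y)-C_j(x)\|\leq\eta\,2^{-\alpha(n-j+1)}$. In the telescoping sum
\[
B_{t_n}(y)-B_{t_n}(x)=\sum_{j=1}^nB_{t_n}(y)\,B_{t_j}(y)^{-1}\big(C_j(y)-C_j(x)\big)B_{t_{j-1}}(x),
\]
each of the other three factors has norm at most $2$ by the induction hypothesis. Hence
\[
\|B_{t_n}(y)-B_{t_n}(x)\|\leq8\eta\,(2^\alpha-1)^{-1}.
\]
Now fix $x\in Z_n$, and use \eqref{eq:cover} to choose $i=i_{n+1}$ with $\|g_iB_{t_n}(x)-\id\|<1/4$. For $y\in Z_{n+1}$ we have $\|C_{n+1}(y)-g_i\|<\eta$ by \eqref{eq:close}, and therefore
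\[
\|B_{t_{n+1}}(y)-g_iB_{t_n}(x)\|\leq\eta\,\|B_{t_n}(y)\|+\|g_i\|\,\|B_{t_n}(y)-B_{t_n}(x)\|\leq1/4 .
\]
This proves \eqref{eq:ind} for $n+1$.

The point $z=(\dots\uw_1\uw_1;\uw_{i_1}\uw_{i_2}\dots)$ lies in every $Z_n$. Since the gaps $t_{n+1}-t_n$ are bounded, $\kappa=\sup_{n\geq0}\|B_n(z)^{\pm1}\|$ is finite. For $k\geq0$ and $n\geq-k$ we have $B_n(\sigma^kz)=B_{n+k}(z)B_k(z)^{-1}$. So any accumulation point $z'$ of the forward orbit of $z$ satisfies $\|B_n(z')^{\pm1}\|\leq\kappa^2$ for all $n\in\Z$.
\end{proof}

\section{Cocycles without domination}\label{sec:semigroup}

\subsection{Trapping regions}

\begin{lemma}\label{lem:trap}
If there is an open set $R\subset Y$ with $\emptyset\neq R\neq Y$ and $F(\overline R)\subset R$, then $A$ has a dominated splitting.
\end{lemma}

\begin{proof}
The decreasing intersections
\[
\Lambda^+=\bigcap_{n\geq0}F^n(\overline R),\qquad\Lambda^-=\bigcap_{n\geq0}F^{-n}(Y\setminus R)
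\]
are non-empty, compact, invariant and disjoint. Let $\delta>0$ be the distance between them. The open sets $F^{-n}(R)$ increase to $Y\setminus\Lambda^-$. Consequently:
\begin{itemize}
\item[$(*)$] if a compact set $C$ misses $\Lambda^-$, then $F^n(C)$ lies in any given neighborhood of $\Lambda^+$ for all large $n$.
\end{itemize}
Likewise the open sets $F^n(Y\setminus\overline R)$ increase to $Y\setminus\Lambda^+$, so $(*)$ also holds for $F^{-1}$ with $\Lambda^+$ and $\Lambda^-$ exchanged.

\medskip
\noindent\emph{The fibers of $\Lambda^\pm$ are projective subspaces.}
We work in the fiber over a point $x$, which we omit from the notation. Let $L$ be a projective line that meets $\Lambda^-$ but is not contained in it. Since $L$ is connected, some $[u]\in L\cap\Lambda^-$ is a limit of points of $L\setminus\Lambda^-$. Fix $[v]\in L\setminus\Lambda^-$. There are arbitrarily small $s\neq0$ with $[u+sv]\notin\Lambda^-$. The forward orbit of such a point approaches $\Lambda^+$, while that of $[u]$ stays in $\Lambda^-$. By \eqref{eq:angle},
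\[
\liminf_{n\to\infty}\,|s|\,|A_nv|/|A_nu|\geq\delta .
\]
Letting $s\to0$ gives $|A_nu|/|A_nv|\to0$. By \eqref{eq:angle} again, every point $[v+su]$ with $s\in\R$ is forward asymptotic to $[v]$. Its orbit thus approaches $\Lambda^+$, and it is not in $\Lambda^-$. So $L\cap\Lambda^-$ is the single point $[u]$.

It follows that the fiber of $\Lambda^-$ over $x$ contains the line through any two of its points. It is therefore the set of directions in a linear subspace $E^-(x)$, possibly zero. Reversing time, we obtain subspaces $E^+(x)$ from $\Lambda^+$. Both families are invariant, and $E^+(x)\cap E^-(x)=\{0\}$.

\medskip
\noindent\emph{The subspaces are complementary.}
Take $x$ whose forward orbit accumulates on every point of $X$. Let $k=\dim E^-(x)$, and let $V$ be a complement of $E^-(x)$. Given $y\in X$, choose times $n\to\infty$ along which $\sigma^nx\to y$ and the subspaces $A_n(x)E^-(x)$ and $A_n(x)V$ converge. The first limit lies in $E^-(y)$ because $\Lambda^-$ is closed and invariant. The second lies in $E^+(y)$ by $(*)$. Hence $\dim E^-(y)=k$ and $\dim E^+(y)=d-k$ for every $y$. As $\Lambda^\pm$ are non-empty and closed, $0<k<d$ and the splitting is continuous.

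\medskip
\noindent\emph{The splitting is dominated.}
With $u\in E^+(x)$ and $v\in E^-(x)$, put
\[
C=\{(x,[u+v]):|u|=|v|=1\},\qquad N=\{(x,[u+v]):|v|<|u|/2\}.
\]
Then $C$ is compact and misses $\Lambda^-$, and $N$ is a neighborhood of $\Lambda^+$. By $(*)$, $F^n(C)\subset N$ for some $n\geq1$, which is the required inequality.
\end{proof}

\subsection{Open semigroups}

A matrix is \emph{monomial} if it permutes the coordinate axes $\R\be_1,\dots,\R\be_d$.

\begin{lemma}\label{lem:semigroup}
Let $S$ be an open subsemigroup of $G$ that contains a matrix of determinant $1$. If $S\xi=\bP$ for every $\xi\in\bP$, then $\id\in S$.
\end{lemma}

\begin{proof}
\emph{A diagonal element.}
The set $S\cap\sldr$ is open in $\sldr$ and non-empty, so it contains a matrix with simple spectrum. After a small change, the arguments of its eigenvalues are rational multiples of $\pi$. Some power is then diagonalizable with positive eigenvalues, and another small change makes these distinct. Conjugating $S$, we may thus assume that it contains
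\[
D=\diag(\lambda_1,\dots,\lambda_d),\qquad\lambda_1>\dots>\lambda_d>0,\qquad\lambda_1\cdots\lambda_d=1 .
\]

\medskip
\noindent\emph{Monomial elements.}
Given $j$, take $s\in S$ with $s\be_1\in\R\be_j$. By Gaussian elimination there are a lower triangular $P$ and an upper triangular $Q$, both with unit diagonal, such that $PsQ$ is monomial. (Go through the columns from left to right, and use the topmost non-zero entry of each to clear the entries below it and to its right.) The vector $PsQ\be_1=Ps\be_1$ has non-zero $j$-th coordinate, so it lies in $\R\be_j$.

As $k\to\infty$, both $D^kPD^{-k}$ and $D^{-k}QD^k$ tend to $\id$. Since $S$ is a neighborhood of $D$, for large $k$ it contains
\[
D^{k+1}P=\big(D\cdot D^kPD^{-k}\big)D^k\qquad\text{and}\qquad QD^{k+1}=D^k\big(D^{-k}QD^k\cdot D\big).
\]
So $S$ contains the monomial matrix $D^{k+1}PsQD^{k+1}$, which sends $\R\be_1$ to $\R\be_j$.

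\medskip
\noindent\emph{Averaging.}
The permutations of the axes induced by monomial elements of $S$ form a subsemigroup, hence a subgroup, $W$ of the symmetric group. We have just seen that $W$ is transitive. For each $\tau\in W$ choose a monomial $M_\tau\in S$ inducing $\tau$, and put $D_\tau=M_\tau DM_\tau^{-1}$. This is $D$ with its diagonal entries permuted by $\tau$. By transitivity,
\[
\prod_{\tau\in W}D_\tau=(\lambda_1\cdots\lambda_d)^{|W|/d}\,\id=\id .
\]
Let $\ell=2\cdot d!$, so that each $M_\tau^\ell$ is diagonal with positive entries. For every $k\geq1$, the semigroup $S$ contains the diagonal matrices $M_\tau D^kM_\tau^{\ell-1}=D_\tau^kM_\tau^\ell$. Multiplying these over all $\tau\neq1$, we get
\[
D^{-k}H\in S,\qquad\text{where }H=\prod_{\tau\neq1}M_\tau^\ell .
\]
The positive diagonal matrix $H\in G$ does not depend on $k$. So $DH^{-1/k}\in S$ for large $k$, and then $\id=(DH^{-1/k})^k\,D^{-k}H\in S$.
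\end{proof}

\subsection{The semigroup of perturbed loops}\label{subsec:loops}

Fix a $G$ cocycle $A$ and $\epsilon>0$ satisfying \eqref{eq:osc}. For each edge $e$, let $\phi(e)$ be one of the values of $A$ on $\{x:x_0=e\}$, and let
\[
U(e)=\{g\in G:\|g-\phi(e)\|<\epsilon/2\}.
\]
Thus $A(x)\in U(x_0)$ for all $x$. For a path $\uw=e_1\cdots e_n$, put
\[
\phi(\uw)=\phi(e_n)\cdots\phi(e_1),\qquad U(\uw)=U(e_n)\cdots U(e_1).
\]
The union $S$ of the sets $U(\uw)$ over all loops $\uw$ is an open subsemigroup of $G$.

\begin{proposition}\label{prop:identity}
If $A\notin\cD\cup\cV^+\cup\cV^-$, then $\id\in U(\uu)$ for some loop $\uu$.
\end{proposition}

\begin{proof}
We check the two hypotheses of Lemma \ref{lem:semigroup}.

Fix $\xi\in\bP$. For each vertex $q$, let $R_q\subset\bP$ be the union of the sets $U(\uw)\xi$ over all non-empty paths $\uw$ from $o$ to $q$. It is open and non-empty. If $e$ is an edge from $q$ to $q'$, then $U(e)R_q\subset R_{q'}$, and in fact
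\[
U(e)\overline{R_q}\subset R_{q'} .
\]
Indeed, given $g\in U(e)$ and $\zeta\in\overline{R_q}$, there is a rotation $\theta$ near $\id$ with $\theta^{-1}\zeta\in R_q$ and $g\theta\in U(e)$, and $g\zeta=(g\theta)(\theta^{-1}\zeta)$. Hence the non-empty open set
\[
R=\{(x,\zeta):\zeta\in R_q,\text{ where }q\text{ is the initial vertex of }x_0\}
\]
satisfies $F(\overline R)\subset R$. As $A\notin\cD$, Lemma \ref{lem:trap} forces $R=Y$. In particular $S\xi=R_o=\bP$.

It remains to find an element of determinant $1$ when $G=\gldr$. The set $T=\{\log|\det s|:s\in S\}$ is an open additive subsemigroup of $\R$. Suppose that $T\subset(0,\infty)$. By compactness there is $\lambda\in(0,1)$ with $\lambda A(x)\in U(x_0)$ for all $x$. Every path $x_0\cdots x_{n-1}$ extends to a loop by adding a bounded number of edges at its ends. Using $\phi$ on the added edges, we get $|\det(\lambda^nA_n(x))|\geq c$, with $c>0$ independent of $x$ and $n$. This gives $A\in\cV^+$, which is excluded. In the same way, $T\subset(-\infty,0)$ would give $A\in\cV^-$. So the open set $T$ contains rational numbers of both signs, and hence $0\in T$. If $s\in S$ has $|\det s|=1$, then $s^2\in S$ has determinant $1$.
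\end{proof}

\section{Proof of the dichotomy}\label{sec:dichotomy}

We keep the notation of \S\ref{subsec:loops}.

\subsection{Realization of prescribed matrices}

A cocycle has to recognize, from finitely many coordinates, which of several loops it is traversing. A marker makes this possible.

\begin{lemma}\label{lem:marker}
For every loop $\uu$ there is a loop $\uv$ with $\det\phi(\uv)>0$ such that, for every $n\geq1$, the path $\uv$ occurs in $\uv\,\uu^n\uv$ only at the beginning and at the end.
\end{lemma}

\begin{proof}
Call a loop a \emph{letter} if it returns to $o$ only at its end. Every loop is a word in letters in a unique way, and any occurrence of one loop in another is an occurrence of the corresponding words. There are at least two letters, since otherwise $X$ would be a single periodic orbit. Choose letters $\ua\neq\ub$ such that $\uu$ is not a power of $\ub$, and put $\uv=\ua\,\ub^{2|\uu|}\ua$. Each letter appears in $\uv$ an even number of times, so $\det\phi(\uv)>0$. Among any $|\uu|$ consecutive letters of $\uu^n$, one differs from $\ub$. Hence $\ub^{2|\uu|}$ occurs exactly twice in $\uv\,\uu^n\uv$.
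\end{proof}

\begin{proposition}\label{prop:realize}
Suppose that $\id\in U(\uu)$ for some loop $\uu$, and let $g_1,\dots,g_r\in G^+$. There is a locally constant cocycle $\tilde A$, with $\tilde A(x)\in U(x_0)$ for all $x$, for which some loops $\uw_1,\dots,\uw_r$ carry $g_1,\dots,g_r$.
\end{proposition}

\begin{proof}
Take $\uv$ from Lemma \ref{lem:marker}. Since $U(\uu)$ is a neighborhood of $\id$, the sets $U(\uu^n)=U(\uu)^n$ increase with $n$, and their union contains the connected group $G^+$. So there are distinct positive integers $n_1,\dots,n_r$ with $\phi(\uv)^{-1}g_i\in U(\uu^{n_i})$. Write
\[
\phi(\uv)^{-1}g_i=h_{i,n_i|\uu|}\cdots h_{i,2}\,h_{i,1},
\]
where $h_{i,j}\in U(e)$ if $e$ is the $j$-th edge of $\uu^{n_i}$.

Define $\tilde A(x)=h_{i,j}$ if $x$ contains an occurrence of $\uv\,\uu^{n_i}\uv$ whose middle part $\uu^{n_i}$ has its $j$-th edge at position $0$. Otherwise put $\tilde A(x)=\phi(x_0)$. This is unambiguous. Indeed, an occurrence of $\uv$ that met the middle part would lie inside $\uv\,\uu^{n_i}\uv$, contrary to Lemma \ref{lem:marker}. So a middle part is a maximal interval of positions not covered by occurrences of $\uv$, and its length determines $i$. The map $\tilde A$ depends on finitely many coordinates, and $\tilde A(x)\in U(x_0)$.

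Put $\uw_i=\uu^{n_i}\uv$. In a bi-infinite concatenation of these loops, every block $\uw_i$ is preceded by $\uv$. The product of $\tilde A$ along its part $\uu^{n_i}$ is therefore $\phi(\uv)^{-1}g_i$. Its part $\uv$ meets no middle part, and contributes $\phi(\uv)$. The product along the block is $g_i$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Recode $X$ so that \eqref{eq:osc} holds. Proposition \ref{prop:identity} gives a loop $\uu$ with $\id\in U(\uu)$. Apply Proposition \ref{prop:realize} to the matrices of \eqref{eq:cover}. Both $A(x)$ and $\tilde A(x)$ lie in $U(x_0)$ for every $x$, so $\|\tilde A-A\|_{\cC^0}<\epsilon$. By Proposition \ref{prop:stable}, $\tilde A$ lies in the $\cC^\alpha$-interior of $\cB$ for every $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For (i), apply Theorem \ref{thm:B} with $G=\gldr$ to the constant cocycle $\id$. For (iii) and (iv), apply it with $G=\sldr$, noting that no $\sldr$ cocycle is in $\cV^+\cup\cV^-$.

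For (ii), let $A\notin\cD$ and put $\rho=|\det A|^{1/d}$. Then $A/\rho\notin\cD\cup\cV^+\cup\cV^-$. Approximate $A/\rho$ by a cocycle $\tilde A$ from Theorem \ref{thm:B}, with $G=\gldr$, and approximate $\rho$ uniformly by a positive locally constant function $\tilde\rho$. Multiplication by $\tilde\rho$ is a homeomorphism of the space of $\cC^\alpha$ cocycles, and it sends $\cB$ into $\qc$. So $\tilde\rho\tilde A$, which is as $\cC^0$-close to $A$ as we wish, lies in the $\cC^\alpha$-interior of $\qc$.
\end{proof}

\section{Further comments}

\subsection{Sharpness}
The set $\cD\cup\cV^+\cup\cV^-$ is $\cC^0$-open and disjoint from $\cB$. Hence Theorem \ref{thm:B} says that its complement is exactly the $\cC^0$-closure of the $\cC^\alpha$-interior of $\cB$. For $d>2$ one cannot take $\alpha=0$, by \cite{Bochi}.

\subsection{What is not covered}
As in \cite{NRR}, the perturbation $\tilde A$ depends on more coordinates than $A$ does. The argument therefore says nothing about generic finite tuples of matrices \cite[Question 8.1]{NRR}. We have also not treated the symplectic variant mentioned in \cite{NRR}, or the results on entropy announced there for a sequel.

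\end{document}
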